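\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fop}{\mathfrak{p}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cd}{\operatorname{cd}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

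\title{How one class detects cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over every Noetherian ring of prime characteristic the top
non-vanishing local cohomology module has closed support, and that
cohomological dimension does not increase under reduction modulo almost all
primes. Both facts come from a single test class in each degree. We also show
that over an excellent ring of dimension at most four, in any characteristic,
all local cohomology modules of finitely generated modules have closed support.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be an ideal in a Noetherian ring $R$ and let $M$ be a finitely
generated module. The local cohomology modules $H^i_I(M)$ are seldom finitely
generated, and by examples of Singh \cite{singh} and Katzman \cite{katzmanass}
they may have infinitely many associated primes. Huneke and Lyubeznik asked
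whether at least their support is closed. Bhatt and Ma \cite{bhattma} have
recently shown that this too can fail.

Their examples leave two cases to be decided. The first is the top degree,
that is, the largest $i$ with $H^i_I(M)\neq 0$. This number is the
cohomological dimension $\cd(I,M)$. Huneke, Katz and Marley \cite{hkm} proved
that the support is closed if $\cd(I,M)\leq 2$. In prime characteristic,
closedness is also known for $H^n_I(M)$ when $I$ is generated by $n$ elements
\cite{katzmantop}. But an ideal may need more than $\cd(I,M)$ generators even
up to radical, and for such ideals we know of no general result beyond degree
two.

The second case is dimension four. The support is closed over \emph{local}
rings of dimension at most four \cite{hkm}. Bhatt and Ma leave open whether
there is a non-local counterexample of dimension four.

Our starting point is Brenner's construction of parasolid closure
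\cite{brenner}. Instead of asking whether a top local cohomology module
vanishes, he follows one distinguished element, the paraclass
$1/x_1\cdots x_d$. Its vanishing is a single equation, and so it spreads out
in families. In prime characteristic the Frobenius carries this equation to
all other classes \cite[Lemma 1.6]{brenner}. Paraclasses exist only in the
degree given by the number of generators. We construct a substitute in every
degree, by letting the coefficient module vary, and obtain the following
results.

Over any Noetherian ring of prime characteristic, the set
$\bigcup_{i\geq c}\Supp H^i_I(M)$ is closed for every $c$
(Theorem \ref{closed}). This settles the top degree in prime characteristic.

If $X$ is a quasi-projective scheme over $\ZZ$, then
$\cd(X_{\FF_p})\leq\cd(X_\QQ)$ for almost all primes $p$
(Corollary \ref{quasiproj}). No assumption is made on the singularities. For
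open subsets of smooth affine $\ZZ$-schemes this was known from
\cite{bblsz}.

Over an excellent ring of dimension at most four, of any characteristic,
every $H^i_I(M)$ has closed support (Theorem \ref{four}). So the
four-dimensional counterexample sought in \cite{bhattma} does not exist among
excellent rings.

We do not settle the top degree in characteristic zero or in mixed
characteristic beyond dimension four, and we do not treat all non-excellent
rings of dimension four. Example \ref{roberts} shows that the Frobenius
argument has no direct analogue over $\QQ$.

Section \ref{classes} introduces the classes, and section \ref{positive} shows
that they detect cohomological dimension in prime characteristic. Sections
\ref{support} and \ref{families} draw the consequences for supports and for
families. Section \ref{foursec} deals with dimension four. There we again look
for finitely many data which witness the vanishing at one prime, but these
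data are now geometric.

\section{Paraclasses in every degree}
\label{classes}

Let $R$ be a commutative ring and let $f=(f_1,\ldots,f_n)$ be a sequence in
$R$. We write $f^t=(f_1^t,\ldots,f_n^t)$, and $f_J=\prod_{j\in J}f_j$ for
$J\subseteq\{1,\ldots,n\}$. For an $R$-module $N$, let $H^i_f(N)$ be the
cohomology of the \v{C}ech complex, whose $i$-th term is
$\bigoplus_{|J|=i}N_{f_J}$. This complex does not change if $f$ is replaced by
$f^t$. For Noetherian $R$ it computes local cohomology with support in
$(f_1,\ldots,f_n)$. We put
$$\cd(f,R)=\sup\{i:\ H^i_f(N)\neq 0\text{ for some $R$-module }N\}\leq n\, .$$

Let $K_\bullet(f)$ be the Koszul complex. The module $K_i(f)$ is free on
symbols $e_J$ with $|J|=i$, and
$\partial e_J=\sum_{j\in J}\pm f_je_{J\setminus j}$. The signs, here and
below, are those of the \v{C}ech differential. A homomorphism
$u:K_i(f)\to N$ gives the \v{C}ech cochain $(u(e_J)/f_J)_J$, and this is a
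cocycle if $u\circ\partial=0$. There is a universal such $u$.

\begin{definition}
Let $C_i(f)=K_i(f)/\partial K_{i+1}(f)$, and let $\bar e_J$ be the image of
$e_J$ in $C_i(f)$. The \emph{$i$-th paraclass} of $f$ is
$$\eta_i(f)=\big[(\bar e_J/f_J)_{|J|=i}\big]\in H^i_f(C_i(f))\, .$$
\end{definition}

\begin{remark}
We have $C_n(f)=R$ and $\eta_n(f)=1/f_1\cdots f_n$. For a system of parameters
this is the paraclass of \cite{brenner}. The device of a universal class with
coefficients in a module of syzygies goes back to Hochster's canonical element
\cite{hochstercanonical}. We use the Koszul complex rather than a free
resolution, because it commutes with every change of rings.
\end{remark}

\begin{lemma}
\label{universal}
Let $N$ be an $R$-module and let $\xi\in H^i_f(N)$. For all large $t$ there is
a homomorphism $C_i(f^t)\to N$ which sends $\eta_i(f^t)$ to $\xi$.
\end{lemma}

\proof
Represent $\xi$ by a cocycle $(m_J/f_J^t)_J$. For $|L|=i+1$ the element
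$\sum_{j\in L}\pm f_j^tm_{L\setminus j}$ is killed by a power of $f_L$.
Replacing $t$ by $t+s$ and $m_J$ by $f_J^sm_J$ keeps the cocycle and
multiplies this element by $f_L^s$. For all large $s$ these elements are
therefore zero in $N$, and then $\bar e_J\mapsto m_J$ defines the required
homomorphism.
\qed

\medskip
The same clearing of denominators shows that $\eta_i(f)=0$ if and only if
there are $k\geq0$ and elements $b_L\in C_i(f)$, $|L|=i-1$, such that
\begin{equation}
\label{witness}
f_J^k\,\bar e_J=\sum_{j\in J}\pm f_j^{k+1}b_{J\setminus j}
\quad\text{in }C_i(f),\quad\text{for all }|J|=i\, .
\end{equation}
This is a finite system of linear equations. For $i=n$ it is the forcing
equation $(f_1\cdots f_n)^k\in(f_1^{k+1},\ldots,f_n^{k+1})$.

\begin{lemma}
\label{basechange}
The following hold.
\begin{enumerate}
\item Let $\varphi:R\to R'$ be a ring homomorphism. If $\eta_i(f)=0$, then
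$\eta_i(\varphi(f))=0$.
\item Let $R=\varinjlim R_\lambda$ be a filtered colimit of $R_0$-algebras,
with $f$ a sequence in $R_0$. If $\eta_i(f)$ vanishes over $R$, then it
vanishes over some $R_\lambda$.
\item For a prime $P$ of $R$, the class $\eta_i(f)$ vanishes over $R_P$ if and
only if $\Ann_R\eta_i(f)\not\subseteq P$.
\end{enumerate}
\end{lemma}

\proof
We have $C_i(f)\otimes_RR'=C_i(\varphi(f))$, with the generators $\bar e_J$
corresponding to each other. So a solution of \eqref{witness} over $R$ gives
one over $R'$, and a solution over a filtered colimit exists at some stage.
This proves (i) and (ii). Part (iii) holds because \v{C}ech cohomology commutes
with localization.
\qed

\section{Positive characteristic}
\label{positive}

For $i=n$ the next proof is the argument of \cite[Lemma 1.6]{brenner} and of
\cite{katzmantop}.

\begin{theorem}
\label{detect}
Let $R$ be a commutative ring of prime characteristic $p$, let $f$ be a finite
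sequence in $R$ and let $i\geq0$. Then the following are equivalent.
\begin{enumerate}
\item $\eta_i(f)=0$.
\item $\eta_i(f^q)=0$ for all $q=p^e$.
\item $H^i_f(N)=0$ for every $R$-module $N$.
\end{enumerate}
In particular, $\cd(f,R)<c$ if and only if $\eta_i(f)=0$ for $c\leq i\leq n$.
\end{theorem}

\proof
(i) $\Rightarrow$ (ii). Apply \ref{basechange}(i) to the $e$-th Frobenius
$R\to R$, which sends $f$ to $f^q$.
(ii) $\Rightarrow$ (iii). By \ref{universal}, every element of $H^i_f(N)$ is
an image of $\eta_i(f^q)$ for large $q$.
(iii) $\Rightarrow$ (i). Take $N=C_i(f)$.
\qed

\medskip
The vanishing is uniform in the module. We write $H^i(f^t;N)$ for Koszul
cohomology. The transition map to $H^i(f^{t+s};N)$ multiplies the
$J$-component by $f_J^s$.

\begin{corollary}
Let $R$ have prime characteristic $p$ and let $i>\cd(f,R)$. Then there is an
integer $a\geq1$ such that $H^i(f^t;N)\to H^i(f^{at};N)$ is zero for all
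$t\geq1$ and all $R$-modules $N$.
\end{corollary}

\proof
Fix a solution of \eqref{witness}, and choose $q=p^e$ with $t\leq q<pt$. The
Frobenius turns this solution into equations
$f_J^{kq}\bar e_J=\sum\pm f_j^{(k+1)q}b'_{J\setminus j}$ in $C_i(f^q)$. A
Koszul cocycle for $f^q$ is a homomorphism $C_i(f^q)\to N$. Applying it to
these equations shows that it becomes a coboundary for $f^{(k+1)q}$. So
$a=p(k+1)$ will do.
\qed

\begin{corollary}
\label{limit}
Let $R_0$ have prime characteristic, let $f$ be a finite sequence in $R_0$ and
let $R=\varinjlim R_\lambda$ be a filtered colimit of $R_0$-algebras. Then
$\cd(f,R_\lambda)=\cd(f,R)$ for all large $\lambda$.
\end{corollary}

\proof
Every $R$-module is an $R_\lambda$-module, so $\cd(f,R)\leq\cd(f,R_\lambda)$.
The other inequality, for large $\lambda$, follows from \ref{detect} and
\ref{basechange}(ii).
\qed

\begin{example}
\label{roberts}
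Both \ref{detect} and \ref{limit} are false over $\QQ$. Let
$P=\QQ[[x,y,z]]$ and $f=(x,y,z)$, and consider the forcing algebras
$$A_t=P[T_1,T_2,T_3]/(x^{3t}T_1+y^{3t}T_2+z^{3t}T_3+(xyz)^{2t})\, .$$
In $A_t$ we have $\eta_3(f^t)=0$. But Roberts \cite{roberts} showed that
$H^3_f(A_1)\neq0$, so \ref{detect} fails for $A_1$.

For a $P$-algebra $A$, the module $H^3_f(A)$ is non-zero if and only if there
is a $P$-linear map $\psi:A\to P$ with $\psi(1)\neq0$
\cite[Corollary 2.4]{hochstersolid}. Such a map exists for $A_1$. Base change
along $(x,y,z)\mapsto(x^t,y^t,z^t)$ gives one for $A_t$, and the tensor product
of these maps gives one for $B_m=A_1\otimes_P\cdots\otimes_PA_m$. Hence
$\cd(f,B_m)=3$ for all $m$. Over $B=\varinjlim B_m$ all the classes
$\eta_3(f^t)$ vanish, so $\cd(f,B)\leq2$ by \ref{universal}.
\end{example}

\section{The support in top degree}
\label{support}

Let $R$ be Noetherian and let $M$ be finitely generated. We use the following
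consequence of Gruson's theorem \cite[Theorem 2.2]{dnt}: if $N$ is finitely
generated and $\Supp N\subseteq\Supp M$, then $\cd(I,N)\leq\cd(I,M)$. Passing
to direct limits, we get
\begin{equation}
\label{gruson}
\cd(I,M)=\cd(f,R/\Ann M)\quad\text{for }I=(f_1,\ldots,f_n)\, .
\end{equation}
Moreover, $\cd(I,M)$ is the maximum of $\cd(I,R/\fop)$ over the minimal primes
$\fop$ of $M$, and the cohomological dimension of a domain does not change in
a finite extension domain.

\begin{theorem}
\label{closed}
Let $R$ be a Noetherian ring of prime characteristic, let
$I=(f_1,\ldots,f_n)$, let $M$ be a finitely generated $R$-module and let
$c\geq0$. Form the paraclasses over $R/\Ann M$. Then
$$\bigcup_{i\geq c}\Supp H^i_I(M)=\bigcup_{i=c}^nV(\Ann_R\eta_i(f))\, .$$
In particular this set is closed.
\end{theorem}

\proof
We may assume that $\Ann M=0$. A prime $P$ lies outside the left-hand side if
and only if $\cd(I,M_P)<c$. By \eqref{gruson} this means $\cd(f,R_P)<c$. By
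\ref{detect} it means that $\eta_c(f),\ldots,\eta_n(f)$ vanish over $R_P$. Now
apply \ref{basechange}(iii).
\qed

\begin{corollary}
In the situation of \ref{closed}, the function $P\mapsto\cd(I,M_P)$ is upper
semicontinuous on $\Spec R$. For $c=\cd(I,M)$, the module $H^c_I(M)$ has only
finitely many minimal associated primes.
\end{corollary}

\proof
The first statement rephrases \ref{closed}. For the second, the union in
\ref{closed} consists of $\Supp H^c_I(M)$ alone, and a closed subset of
$\Spec R$ has finitely many minimal elements.
\qed

\begin{remark}
The word ``minimal'' cannot be omitted. The example of \cite{katzmanass} is a
top local cohomology module, and it exists over every field.
\end{remark}

\section{Reduction modulo $p$}
\label{families}

The equations \eqref{witness} may be found in one characteristic and used in
another.

\begin{theorem}
\label{generic}
Let $D$ be a domain with fraction field $K$, let $R$ be a $D$-algebra and let
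$f$ be a finite sequence in $R$. Then there is $0\neq s\in D$ such that
$$\cd(f,R')\leq\cd(f,R\otimes_DK)$$
for every $R_s$-algebra $R'$ of prime characteristic.
\end{theorem}

\proof
The classes $\eta_i(f)$ with $\cd(f,R\otimes_DK)<i\leq n$ vanish over
$R\otimes_DK=\varinjlim R_s$. By \ref{basechange}(ii) they vanish over some
$R_s$, and then over $R'$ by \ref{basechange}(i). Apply \ref{detect} to $R'$.
\qed

\medskip
For a scheme $X$, let $\cd(X)$ be the largest $i$ such that
$H^i(X,\mathcal F)\neq0$ for some quasi-coherent sheaf $\mathcal F$.

\begin{corollary}
\label{quasiproj}
Let $X$ be quasi-projective over a Noetherian domain $D$, and let $X_K$ be the
generic fiber. Then there is a non-empty open subset $V\subseteq\Spec D$ such
that $\cd(X_y)\leq\cd(X_K)$ for every $y\in V$ of positive residue
characteristic. In particular, for $D=\ZZ$ we have
$\cd(X_{\FF_p})\leq\cd(X_\QQ)$ for almost all $p$.
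\end{corollary}

\proof
We may assume that $X_K\neq\emptyset$. Write
$X=\bigcup_jD_+(f_j)\subseteq\Proj S$, where $S$ is a standard graded
$D$-algebra and the $f_j$ are homogeneous of positive degree. The projection
$\pi$ from $U=\bigcup_jD(f_j)\subseteq\Spec S$ to $X$ is affine, and every
quasi-coherent $\mathcal F$ is a direct summand of $\pi_*\pi^*\mathcal F$.
Hence $\cd(X)=\cd(U)$. Every quasi-coherent sheaf on $U$ comes from an
$S$-module $N$, and $H^i(U,\tilde N)=H^{i+1}_f(N)$ for $i\geq1$. So for
$c\geq0$ we have $\cd(X)\leq c$ if and only if $\cd(f,S)\leq c+1$. The same
holds in every fiber, and \ref{generic} applies.
\qed

\begin{remark}
The inequality cannot be improved to an equality. In the example of Brenner
and Katzman \cite{brennerkatzman}, each of the values $0$ and $1$ occurs as
$\cd(X_{\FF_p})$ for infinitely many $p$.
\end{remark}

\section{Dimension four}
\label{foursec}

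In this section the characteristic is arbitrary, and all modules denoted by
$L$, $M$, $N$, $T$ are finitely generated. We use the Hartshorne--Lichtenbaum
theorem \cite[Theorem 8.2.1]{brodmannsharp}. It says that for a proper ideal
$I$ in a complete local domain $(A,\fom)$ of dimension $d$, we have
$H^d_I(A)\neq0$ if and only if $I$ is $\fom$-primary.

We begin with two well-known cases in which a bound on the cohomological
dimension has a finite witness.

\begin{lemma}
\label{easy}
Let $R$ be Noetherian, let $Q$ be a prime and let $c\geq0$. Suppose that
$\dim M_Q\leq c$, or that $c=1$ and $\cd(I,M_Q)\leq1$. Then
$\cd(I,M_s)\leq c$ for some $s\notin Q$.
\end{lemma}

\proof
By \eqref{gruson} we may assume that $M=R$, and also that
$I=(f_1,\ldots,f_n)\subseteq Q$. In the first case $IR_Q$ has the same radical
as an ideal with $c$ generators, and this remains true over some $R_s$. In the
second case put $U=D(I)$. By Serre's criterion $U$ is affine over $R_Q$, so
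there is an equation $1=\sum f_jg_j$ with $g_j\in\Gamma(U,\O)_Q$. It holds over
some $R_s$, and then $U\cap D(s)$ is affine by
\cite[Exercise II.2.17]{hartshorne}.
\qed

\medskip
The next lemma is an elementary case of the faithfulness problem for top local
cohomology, for which see \cite{hochsterjeffries}.

\begin{lemma}
\label{faithful}
Let $(A,\fom)$ be a local Noetherian ring, and suppose that $\dim N\leq c+1$
and $\cd(I,N)\leq c$. If $H^c_I(N)$ is killed by an element $g$ which is a
non-zerodivisor on $N$, then $H^c_I(N)=0$.
\end{lemma}

\proof
We may assume that $A$ is complete and that $g\in\fom$. Suppose that
$H^c_I(N)\neq0$. The functor $H^c_I$ is right exact on modules supported in
$\Supp N$, so $H^c_I(N/gN)=H^c_I(N)\neq0$. Since $\dim N/gN\leq c$, the
Hartshorne--Lichtenbaum theorem gives a minimal prime $\fop$ of $N/gN$ such
that $\dim A/\fop=c$ and $I+\fop$ is $\fom$-primary.

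Let $N'$ be the image of $N$ in $(N/g^2N)_\fop$. Then
$H^c_\fom(N')=H^c_I(N')$ is a quotient of $H^c_I(N)$, so it is killed by $g$.
By local duality, its Matlis dual localized at $\fop$ is the Matlis dual over
$A_\fop$ of $N'_\fop=(N/g^2N)_\fop$. Hence $g$ kills $(N/g^2N)_\fop$. This is
impossible, because $(gN/g^2N)_\fop\cong(N/gN)_\fop\neq0$.
\qed

\begin{proposition}
\label{degreetwo}
Let $R$ be excellent and let $Q$ be a prime with $\dim M_Q\leq3$ and
$H^2_I(M_Q)=0$. Then $H^2_I(M)$ vanishes on a neighbourhood of $Q$.
\end{proposition}

\proof
We may assume that $I\subseteq Q$. \'Etale maps are flat and open, so we may
replace $R$ by an \'etale neighbourhood of $Q$. Put $(A,\fom)=(R_Q,QR_Q)$. An
excellent henselian local domain has a domain as its completion. We can
therefore arrange that $A/\fop$ is analytically irreducible for every
associated prime $\fop$ of $M_Q$. We say that such a $\fop$ is of the first
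kind if $I+\fop$ is $\fom$-primary, and of the second kind otherwise.

We claim that $\cd(I,A/\fop)\leq1$ for $\fop$ of the second kind. Let $J$ be
the intersection of the primes of the first kind, and put $L=\Gamma_J(M_Q)$ and
$N=M_Q/L$. A prime of the second kind contains none of the first kind. So the
associated primes of $N$ are exactly those of the second kind, and there is
$g\in\Ann L$ which is a non-zerodivisor on $N$. The Hartshorne--Lichtenbaum
theorem gives $\cd(I,N)\leq2$. Since $H^2_I(M_Q)=0$, the module $H^2_I(N)$
embeds into $H^3_I(L)$, and so it is killed by $g$. By \ref{faithful} it is
zero, and the claim follows.

Now let $J'$ be the intersection of those associated primes $\fop$ of $M_Q$
for which $\cd(I,A/\fop)\leq1$. Put $M'=\Gamma_{J'}(M_Q)$ and $M''=M_Q/M'$.
Then $\cd(I,M')\leq1$, and hence $H^2_I(M'')=0$. Every associated prime $\fop$
of $M''$ has $\cd(I,A/\fop)\geq2$. Thus it is of the first kind and satisfies
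$\dim A/\fop\geq2$. The associated primes of the completion of $M''$ then also
have dimension at least two. Consequently $H^0_\fom(M'')=0$, and
$H^1_\fom(M'')$ has finite length by local duality.

The ideal transform $T=\Gamma(\Spec A\setminus\{\fom\},\widetilde{M''})$ is
therefore finitely generated, and it contains $M''$ with finite colength. We
have $H^0_\fom(T)=H^1_\fom(T)=0$ and $H^2_\fom(T)=H^2_\fom(M'')=0$. As $I$ is
$\fom$-primary on the support of $T$, this means that $\Ext^i_A(A/IA,T)=0$ for
$i\leq2$.

Extend $M'$, $M''$, $T$ and the maps between them over some $R_s$,
$s\notin Q$. After changing $s$ we have over $R_s$ the following three
properties: $\cd(I,M')\leq1$, by \ref{easy}; the module $T/M''$ is killed by a
power of $I$; and $\Ext^i(R_s/IR_s,T)=0$ for $i\leq2$. They give
$H^2_I(M_s)\cong H^2_I(M'')\cong H^2_I(T)=0$.
\qed

\medskip
In degree three the witness is a divisor with a positivity property. Its
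coefficients are chosen as in Goodman's construction of ample divisors on
surfaces \cite{goodman}. The vanishing which it yields is the easy direction
of Totaro's description of $(n-1)$-ample line bundles \cite{totaro}.

\begin{proposition}
\label{degreethree}
Let $R$ be excellent of dimension at most four, and let $Q$ be a non-maximal
prime with $H^3_I(M_Q)=0$. Then $H^3_I(M_P)=0$ for all $P$ in a non-empty open
subset of $V(Q)$.
\end{proposition}

\proof
Since $\dim R_Q\leq3$, we have $\cd(I,M_Q)\leq2$. We show that
$\cd(I,M_P)\leq2$ for general $P\in V(Q)$.

By the facts recalled in section \ref{support}, we may first replace $M$ and
$R$ by $R/\fop$, where $\fop\subseteq Q$ is a minimal prime of $M$. We may then
replace $R$ by its normalization and $Q$ by each of the primes above it. This
is allowed because every prime above a general $P\in V(Q)$ is a general point
of the closure of a prime above $Q$. So let $M=R$ be a normal domain. By
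\ref{easy} we may assume that $A=R_Q$ has dimension three, and clearly we may
assume that $0\neq I\subseteq Q$. As $H^3_I(A)=0$, the ideal $IA$ is not
primary to the maximal ideal.

\smallskip
\emph{The divisor.}
An integral scheme of dimension at most three which is quasi-projective over
an excellent ring has a projective resolution of singularities
(\cite{cossartpiltant}, \cite[Proposition 2.14]{bmpstww}). Applying this to the
blow-up of $IQA$, we get a projective birational morphism $\pi:Y\to\Spec A$
such that $Y$ is regular and $I\O_Y$ and $Q\O_Y$ are invertible. Let $H$ be
ample on $Y$.

The closed fiber is a connected divisor, whose components $F_1,\ldots,F_r$ are
projective surfaces. The divisor $\pi^{-1}V(I)$ contains them, and it has a
further component $F_0$, which meets the closed fiber. We number the components
so that each $F_j$, $j\geq1$, meets some $F_l$ with $l<j$. If $E\neq F_j$ is a
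prime divisor on $Y$, then the intersection number $(E\cdot H)_{F_j}$ on $F_j$
is non-negative, and it is positive if $E$ meets $F_j$. Choose integers
$b_0\geq b_1\geq\ldots\geq b_r=1$ with
$b_{j-1}>b_j\,|(F_j\cdot H)_{F_j}|$. Let $D$ be the sum of $\sum b_jF_j$ and the
remaining components of $\pi^{-1}V(I)$. Then $D$ has support $\pi^{-1}V(I)$,
and $(D\cdot H)_{F_j}>0$ for $j=1,\ldots,r$.

\smallskip
\emph{Spreading out.}
After inverting an element outside $Q$, we may assume that $\pi:Y\to\Spec R$ is
projective and birational, that $H$ is ample, and that $D$ is an effective
Cartier divisor with support $\pi^{-1}V(I)$. The reduced components of the
geometric fiber over $Q$ are defined over a finite extension of $\kappa(Q)$,
and $D\cdot H$ is positive on each of them. Over a finite cover of an open
subset of $V(Q)$ they extend to flat families with geometrically integral
fibers, which together cover the fibers of $\pi$. Intersection numbers are
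constant in flat families. So for general $P\in V(Q)$ the fiber $Y_P$ has
dimension two, and $(D\cdot H)_Z>0$ for every integral surface
$Z\subseteq Y_P$. Fix such a $P$ and put $Y'=Y\times_R\Spec R_P$.

\smallskip
\emph{Vanishing.}
Let $Z\subseteq Y_P$ be an integral surface and let $k$ be an integer. Its
dualizing sheaf embeds into $\O_Z(lH)$ for some $l$. Hence the dual of
$H^2(Z,\O(mD-kH))$ embeds into $H^0(Z,\O((k+l)H-mD))$. This is zero for large
$m$, since the degree with respect to $H$ is then negative.

The sheaf $\O_{Y_P}$ has a finite filtration whose factors are quotients of
finite sums of sheaves $\O_Z(-kH)$, with $Z$ integral of dimension at most
two. As $H^2$ is right exact on $Y_P$, we get $H^2(Y_P,\O(mD))=0$ for large
$m$. It is also right exact on $Y'$, so Nakayama's lemma gives
$H^2(Y',\O(mD))=0$. Therefore
$$H^2(Y'\setminus D,\O)=\varinjlim_mH^2(Y',\O(mD))=0\, .$$

Put $U=\Spec R_P\setminus V(I)$, whose preimage is $Y'\setminus D$. The cone
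$\mathcal C$ of $\O_U\to R\pi_*\O_{Y'\setminus D}$ is a bounded complex with
coherent torsion cohomology. So $H^1(U,\mathcal C)$ is killed by some
$0\neq g\in R$. By the vanishing above, it surjects onto
$H^2(U,\O)=H^3_I(R_P)$.

Finally, the completion of $R_P$ is a domain of dimension at most four, and $I$
is not primary to its maximal ideal. Hence $\cd(I,R_P)\leq3$. Now
\ref{faithful} gives $H^3_I(R_P)=0$.
\qed

\begin{theorem}
\label{four}
Let $R$ be an excellent ring, let $I$ be an ideal and let $M$ be a finitely
generated module of dimension at most four. Then $\Supp H^i_I(M)$ is closed for
every $i$.
\end{theorem}

\proof
We may assume that $\Ann M=0$, so that $\dim R\leq4$. For $i\leq1$ the module
$H^i_I(M)$ has finitely many associated primes \cite{brodmannfaghani}, and its
support is closed.

Let $i\geq2$. The support is stable under specialization. It is therefore
enough to show that, for a prime $Q$ outside the support, some non-empty open
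subset of $V(Q)$ misses the support. This is trivial if $Q$ is maximal.
Otherwise $\dim R_Q\leq3$, and we apply \ref{degreetwo} for $i=2$,
\ref{degreethree} for $i=3$ and \ref{easy} for $i\geq4$.
\qed

\begin{remark}
In prime characteristic, \ref{degreethree} is a special case of \ref{closed}
and holds without excellence. In characteristic zero, \ref{roberts} shows that
no fixed finite set of the classes $\eta_i(f^t)$ detects cohomological
dimension for all rings. We do not know whether finitely many of them suffice
for the localizations of any one Noetherian ring. A positive answer would
extend \ref{closed} to all Noetherian rings.
\end{remark}

\end{document}
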